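\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title{Spontaneous splitting of quantized vortices into fractional vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite energy state of Quantum Hydro-Dynamics comes from a wave function exactly when its circulations belong to $2\pi\Z$. Bianchini asked whether the hydrodynamic equations preserve this condition, as Kelvin's theorem suggests. We show that they do not, and that the failure occurs at a generic vortex.

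Take a smooth solution of the free Schr\"odinger equation in the plane, analytic near a nondegenerate vortex which is not exactly circular. For every small $\alpha>0$ we construct a second hydrodynamic solution with the same past, in which the vortex splits into two vortices of circulations $2\pi\alpha$ and $2\pi(1-\alpha)$. This solution is irrotational, is smooth outside the two vortices at positive times, and conserves mass, momentum and energy locally. In particular, quantization and uniqueness fail for a dense set of data in the energy space, and for some data without vacuum.

If polynomial growth at infinity is allowed, quantization can be lost even by solutions of class $C^k$, for every finite $k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Quantum Hydro-Dynamics (QHD) system without pressure in $\R^2$, i.e. the Madelung equations in conservative form:
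\begin{equation}\label{E:QHD}
\begin{cases}
\partial_t\rho+\dive J=0,\\
\partial_tJ+\dive\big(\Lambda\otimes\Lambda+\nabla\sqrt\rho\otimes\nabla\sqrt\rho\big)=\frac14\nabla\Delta\rho,
\end{cases}
\qquad J=\sqrt\rho\,\Lambda=\rho v .
\end{equation}
A state has finite energy if $(\sqrt\rho,\Lambda)\in H^1\times L^2$. Every $H^1$-solution of
\begin{equation}\label{E:S}
i\partial_t\psi+\tfrac12\Delta\psi=0
\end{equation}
gives a finite energy weak solution of \eqref{E:QHD} through
\begin{equation}\label{E:Mad}
\rho=|\psi|^2,\qquad J=\Im(\bar\psi\nabla\psi),
\end{equation}
see \cite{AM}. These solutions are irrotational, in the sense that
\begin{equation}\label{E:irr}
\curl J=2\nabla\sqrt\rho\wedge\Lambda .
\end{equation}
When $\psi$ is smooth they also satisfy the local energy balance
\begin{equation}\label{E:en}
\partial_te+\dive Q=0,\quad e=\tfrac12|\nabla\sqrt\rho|^2+\tfrac12|\Lambda|^2,\quad
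Q=\Big(\frac{|v|^2}2-\frac{\Delta\sqrt\rho}{2\sqrt\rho}\Big)J-\partial_t\sqrt\rho\,\nabla\sqrt\rho,
\end{equation}
where $Q=0$ on the vacuum $\{\rho=0\}$.

Takabayasi \cite{Ta} and Wallstrom \cite{W1} observed that one can return from \eqref{E:QHD} to \eqref{E:S} only if
\begin{equation}\label{E:int}
\int_0^1v(\gamma(s))\cdot\dot\gamma(s)\,ds\in2\pi\Z
\end{equation}
for closed curves $\gamma$ avoiding the vacuum. Bianchini \cite{Bi} proved that this is the only obstruction at a fixed time. A finite energy state has the form \eqref{E:Mad} with $\psi\in H^1$ if and only if \eqref{E:int} holds almost surely for every test plan on closed curves. Here a test plan is a probability on curves whose averaged length measure is bounded by a multiple of $\rho$. He calls this the \emph{integer circuitation condition}, and asks the following.

\begin{problem*}
Is the integer circuitation condition preserved by the QHD system?
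\end{problem*}

A positive answer would reduce quantization to a restriction on the initial data. This is how it is commonly treated, on the basis of Kelvin's theorem: see \cite[Section 3]{Ho}, and the computation for smooth velocities in \cite[Section 1]{Bi}.

The examples known to us do not settle the question in the irrotational class. The non-quantized solutions of \cite{W1,RP} are stationary, so they are never quantized. The non-uniqueness found in \cite{W2,MS} comes from changing the phase on the components of a disconnected set $\{\rho>0\}$, and the resulting solutions still come from wave functions. The solutions obtained by convex integration in \cite{DFM} are not required to satisfy \eqref{E:irr}. In the positive direction, equivalence with \eqref{E:S} has been studied under the assumption that the density has nondegenerate quadratic zeros \cite{Sc,KM}, which is the generic situation for wave functions.

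We show that the answer is negative, starting precisely from this generic situation. Identify $\R^2$ with $\C$, and suppose that
\begin{equation}\label{E:jet}
\psi^0(0,z)=Az+B\bar z+O(|z|^2).
\end{equation}
The vortex is \emph{nondegenerate} if $|A|\ne|B|$, and \emph{non-circular} if $AB\ne0$. Up to a reflection we may assume $|A|>|B|$, so that its circulation is $2\pi$.

\begin{theorem}\label{T:main}
Let $\psi^0$ solve \eqref{E:S} with datum in $\bigcap_kH^k(\R^2)$. Assume that $\psi^0$ is real analytic near $(t,z)=(0,0)$, and that \eqref{E:jet} holds with $0<|B|<|A|$. There is $\alpha_0=\alpha_0(A,B)\in(0,1/2)$ such that for every $\alpha\in(0,\alpha_0)$ there exist $T>0$ and
\[
(\sqrt\rho,\Lambda)\in C\big((-\infty,T];H^1\times L^2\big)
\]
with the following properties.
\begin{enumerate}
\item Equations \eqref{E:QHD}, \eqref{E:irr} and \eqref{E:en} hold in distributions on $(-\infty,T)\times\R^2$, and the total energy is constant.
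\item For $t\le0$ the solution is given by \eqref{E:Mad} with $\psi=\psi^0$.
\item For $t>0$ the functions $\rho,J$ are smooth outside two disjoint smooth curves
\[
X_j(t)=c_j\sqrt t+o(\sqrt t),\qquad j=1,2,\quad c_1\ne c_2 .
\]
\item Set $\alpha_1=\alpha$, $\alpha_2=1-\alpha$. For $0<t\le T$ the function $|z-X_j(t)|^{-2\alpha_j}\rho(t,z)$ has a finite positive limit at $X_j(t)$, and the circulation of $v(t)$ on all small circles around $X_j(t)$ is $2\pi\alpha_j$.
\end{enumerate}
In particular, the integer circuitation condition holds for every $t\le0$ and fails for every $t\in(0,T]$. Different values of $\alpha$ give different solutions.
\end{theorem}

\begin{corollary}\label{C:data}
For an $H^1$-dense set of Schwartz data, \eqref{E:QHD} has a continuum of local solutions which satisfy \eqref{E:irr}, \eqref{E:en} and lose quantization immediately. The datum
\[
\psi^0(0,z)=\big(z_1^2+1+i(1+z_2)\big)e^{-|z|^2/2},\qquad z=z_1+iz_2,
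\]
has no vacuum, and admits such solutions losing quantization at any prescribed time $t_*>1$.
\end{corollary}

The density in Theorem \ref{T:main} is not smooth at the two fragments. No finite amount of smoothness removes the phenomenon, at least if one does not ask for decay at infinity.

\begin{theorem}\label{T:Ck}
Let $k\ge3$ and $\alpha\in(0,1/2)$. There is a classical solution of \eqref{E:QHD}, \eqref{E:irr} with
\[
\rho,\ J,\ \Lambda\otimes\Lambda+\nabla\sqrt\rho\otimes\nabla\sqrt\rho\in C^k(\R\times\R^2)
\]
which for $t\le0$ comes from a polynomial solution of \eqref{E:S}, and for every $t>0$ has an isolated vacuum point with circulation in $2\pi(\alpha+\Z)$.
\end{theorem}

We add some comments.

\smallskip
There is no conflict with Kelvin's theorem. A loop enclosing only one fragment has to pass between the two, so it is forced into the vacuum as $t\downarrow0$.

\smallskip
Multiplying by a Gaussian solution in the remaining variables, one obtains in every dimension $d\ge3$ finite energy solutions in which a flat vortex of codimension two splits in the same way. The proof of Proposition \ref{P:rem} applies to these products as well.

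\smallskip
We do not treat a nonzero pressure, external potentials, or solutions which are only $C^\infty$ near the vortex. A pressure or a potential is of lower order at the scale $|z|\sim\sqrt t$, so we expect the same splitting, but the convergence proof of Section \ref{S:constr} does not cover these cases.

\subsection{Sketch of the proof and structure of the paper}

Outside the vortices our solutions come from a multivalued solution of \eqref{E:S}, i.e. a wave function in the field of two moving Aharonov--Bohm fluxes. Near $X_j$, with $\zeta=z-X_j$, such a function behaves like
\[
a_j\zeta^{\alpha_j}+b_j\bar\zeta^{\,1-\alpha_j}.
\]
For arbitrary trajectories it does not solve \eqref{E:QHD}: each flux exerts a point force proportional to $a_j\bar b_j$, as computed by Keating and Robbins \cite{KR}. We therefore solve the free boundary problem $b_1(t)=b_2(t)=0$ for the trajectories. Section \ref{S:set} shows that this condition gives all the conservation laws.

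The splitting can be guessed as follows. If $\psi=(z-X)^\alpha u$ with $u$ regular, the most singular terms of \eqref{E:S} cancel when $\dot X=-2i\,\bar\partial u/u$ at $X$. For small $\alpha$ one expects $u\approx Az+B\bar z$. The equation
\[
\dot X=\frac{-2iB}{AX+B\bar X}
\]
has a solution $X=c\sqrt t$ leaving the origin exactly when $0<|B|<|A|$. In Section \ref{S:self} a degree argument turns this observation into an exact self-similar solution.

For a general $\psi^0$ we expand the solution and the trajectories in powers of $\sqrt t$ and $\log t$. The main estimate, in Section \ref{S:lin}, shows that the linearized free boundary problem at order $n$ can be solved with bounds independent of $n$. In Section \ref{S:constr} we deduce that the expansion converges. Logarithms absorb the finitely many possible resonances, as in the Fuchsian method of \cite{KL}. Perturbing a self-similar burst is also the strategy used in \cite{GP} for point vortices of the Euler equations. Sections \ref{S:fin} and \ref{S:Ck} conclude the proofs.

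\section{Notation}

We write $\partial=(\partial_1-i\partial_2)/2$ and $\bar\partial=(\partial_1+i\partial_2)/2$, so that $\xi\cdot\nabla=\xi\partial+\bar\xi\bar\partial$ for $\xi\in\C$. The $L^2$-norm is $\|\cdot\|$, and $D_R$ is the disc of radius $R$ centered at $0$.

Let $\alpha\in[0,1/2)$, and let $c=(c_1,c_2)$ be a pair of distinct points, called \emph{poles}. A \emph{section} is a multivalued function
\[
U(y)=u(y)\exp\Big(i\alpha\arg\frac{y-c_1}{y-c_2}\Big)
\]
with $u$ single-valued. Derivatives are taken on each branch, outside the poles. Expressions such as $|U|$ and $\bar U\nabla U$ are single-valued. Outside a disc containing the poles we identify sections with functions by taking the principal argument.

Near $c_j$ we put $\zeta=\zeta_j=y-c_j=re^{i\theta}$. A section then has the form
\[
U=\sum_{k\in\Z}u_k(r)e^{i(k+\alpha_j)\theta},\qquad \alpha_1=\alpha,\quad\alpha_2=1-\alpha .
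\]
Changing the branch multiplies all the $u_k$ by a power of $e^{2\pi i\alpha}$. When $(\alpha,c)$ varies in a convex set we choose the branches continuously. In global formulas $r=\min\{1,|\zeta_1|,|\zeta_2|\}$.

\section{Settings and basic computations}\label{S:set}

\subsection{Expansion at a pole}

In this subsection $\alpha>0$, and $\beta=\alpha_j$. Since $|k+\beta|\ge\alpha$ for all $k\in\Z$, on a disc centered at the pole we have Hardy's inequality
\begin{equation}\label{E:Hardy}
\alpha\|U/r\|\le\|\nabla U\|.
\end{equation}
The next lemma is an elementary case of the theory of \cite{Ko}.

\begin{lemma}\label{L:exp}
Let $q\ge1$ be an integer, and let $r^{-q}U$ and $r^{1-q}\Delta U$ be in $L^2$ on a disc centered at the pole. On every smaller disc
\begin{gather*}
U=a\zeta^{q-1+\beta}+b\bar\zeta^{\,q-\beta}+R,\\
|a|+|b|+\sum_{l=0}^2\|r^{l-q-1}\nabla^lR\|\le C\big(\|r^{-q}U\|+\|r^{1-q}\Delta U\|\big),
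\end{gather*}
and $R=o(r^q)$. If moreover $U$ has compact support in the disc and $r^{-q-1}U\in L^2$, then
\begin{equation}\label{E:Carl}
\alpha q\,\|r^{-q-1}U\|\le\|r^{1-q}\Delta U\|.
\end{equation}
\end{lemma}

\begin{proof}
By interior estimates we may cut $U$ off and regard it as defined on the punctured plane. With $p=\log r$ we have $(\partial_p^2+\partial_\theta^2)U=r^2\Delta U$, and $e^{-qp}r^2\Delta U\in L^2(dp\,d\theta)$. After conjugation by $e^{qp}$, the symbol of the operator is
\[
(q+i\sigma)^2-(k+\beta)^2,\qquad\sigma\in\R,\ k\in\Z .
\]
Its modulus is at least $\alpha q$, and at least $C^{-1}(1+\sigma^2+k^2)$ with $C=C(\alpha,q)$. Dividing by the symbol we get $R$ with $\Delta R=\Delta U$ and the stated bounds.

The difference $U-R$ is harmonic. Its integrability at $0$ and at infinity allows only homogeneities in $(q-1,q)$, and these are the two in the statement. The bound on $a,b$ follows by restriction to an annulus. Sobolev embedding on dyadic annuli gives $R=o(r^q)$. Under the last assumptions $a=b=0$, so $U=R$ and \eqref{E:Carl} follows.
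\end{proof}

For $q=1$ we denote the coefficients at $c_j$ by $a_j(U)$ and $b_j(U)$. To compute them, let $(\gamma,\nu,\epsilon)$ be either $(a_j(U),\beta,1)$ or $(b_j(U),1-\beta,-1)$. Let $H=h(r)e^{-i\epsilon\nu\theta}$ be smooth for $r>0$ and supported in the disc, with $\Delta H\in L^2$ and
\[
h\sim\frac{r^{-\nu}}{2\nu},\qquad rh'\sim-\frac{r^{-\nu}}2\qquad\text{as }r\to0 .
\]
Green's formula on $\{r>\varepsilon\}$, with $\varepsilon\to0$ along a suitable sequence, gives
\begin{equation}\label{E:Green}
-2\pi\gamma=\int\big(H\Delta U-U\Delta H\big).
\end{equation}

\subsection{Self-similar variables}

For $t>0$ set
\begin{equation}\label{E:sim}
\tau=\sqrt t,\qquad y=z/\tau,\qquad\psi(t,z)=\tau e^{i|y|^2/4}\Phi(\tau,y),\qquad\vartheta=\tau\partial_\tau .
\end{equation}
A direct computation gives
\begin{equation}\label{E:conj}
i\partial_t\psi+\tfrac12\Delta\psi=\frac{e^{i|y|^2/4}}{2\tau}P(\vartheta)\Phi,\qquad P(s)=i(s+2)-L,\quad L=-\Delta-\frac{|y|^2}4 .
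\end{equation}
Let $\D$ be the space of sections such that $U,LU\in L^2$ and $\nabla U$ is square integrable on bounded sets. Its norm is $\|U\|_\D=\|U\|+\|LU\|$.

\begin{lemma}\label{L:res}
Let $\alpha\in[0,1/2)$. For $U\in\D$ and $R\ge1$,
\begin{equation}\label{E:Cacc}
\|\nabla U\|_{L^2(D_R)}\le CR\,\|U\|_\D ,
\end{equation}
with $C$ independent of $\alpha$ and $c$. If $\Re s>-2$, then $P(s):\D\to L^2$ is bijective and
\begin{equation}\label{E:res}
\|P(s)^{-1}F\|\le\frac{\|F\|}{\Re s+2}.
\end{equation}
\end{lemma}

\begin{proof}
Sections vanishing near the poles are locally dense in the $H^1$-norm. This follows from \eqref{E:Hardy} if $\alpha>0$, and from the zero capacity of points if $\alpha=0$. Hence the poles give no boundary terms when we integrate by parts.

Testing $LU$ with a squared cutoff times $\bar U$ gives \eqref{E:Cacc}. If $\chi_R$ is a cutoff at scale $R$, then
\[
\Big|\Im\int\chi_R\bar U LU\Big|\le CR^{-1}\|\nabla U\|_{L^2(D_{2R})}\|U\|_{L^2(|y|>R)}\to0 .
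\]
Thus $\Im\int\bar UP(s)U=(\Re s+2)\|U\|^2$, which gives injectivity and \eqref{E:res}.

The Dirichlet realization of $L$ on $D_R$ is self-adjoint, so $P(s)U=F$ can be solved there with the same bound. A weak limit as $R\to\infty$ proves surjectivity.
\end{proof}

In particular $\D$ is a Banach space. For $\alpha>0$ the functionals $a_j,b_j$ are continuous on it, by \eqref{E:Hardy} and Lemma \ref{L:exp}.

\subsection{Vortices which exert no force}

\begin{proposition}\label{P:rem}
Let $X(t)$ be a smooth curve. Let $\psi$ be a smooth multivalued solution of \eqref{E:S} in a neighborhood of the curve, with the curve removed, whose branches differ by constants of modulus one. Put $r=|z-X(t)|$ and $\dot\psi=\partial_t\psi+\dot X\cdot\nabla\psi$. Assume that
\begin{equation}\label{E:five}
\psi/r,\quad\nabla\psi,\quad\Delta\psi,\quad\dot\psi/r,\quad\bar\partial\psi/r
\end{equation}
are locally square integrable in space-time, up to the curve. Then the state \eqref{E:Mad} satisfies \eqref{E:QHD}, \eqref{E:irr} and \eqref{E:en} in distributions across the curve.
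\end{proposition}

\begin{proof}
Suppose that $\partial_tf+\dive g=0$ outside the curve, with $f,g\in L^1_{\rm loc}$. The identity extends across the curve if
\[
(g-f\dot X)/r\in L^1_{\rm loc}.
\]
To see this, multiply the test function by a cutoff in $r/\varepsilon$ and let $\varepsilon\to0$.

By \eqref{E:five}, the functions $\rho/r$, $\nabla\rho/r$ and $J/r$ are locally integrable. This gives the continuity equation and \eqref{E:irr}. It also shows that the distribution $\Delta\rho$ agrees with its pointwise value.

Outside the curve $\partial_tJ+\dive\mathbb T=0$, where
\[
\mathbb T=\Re(\nabla\bar\psi\otimes\nabla\psi)-\tfrac14\Delta\rho\,I=\mathbb T^\circ-\tfrac12\Re(\bar\psi\Delta\psi)I
\]
and $\mathbb T^\circ$ is the traceless part of $\Re(\nabla\bar\psi\otimes\nabla\psi)=\Lambda\otimes\Lambda+\nabla\sqrt\rho\otimes\nabla\sqrt\rho$. Since
\[
\mathbb T^\circ_{11}-i\mathbb T^\circ_{12}=2\,\partial\psi\,\overline{\bar\partial\psi},
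\]
both $\mathbb T^\circ/r$ and $\mathbb T/r$ are locally integrable. This gives the momentum equation.

Finally, $e=|\nabla\psi|^2/2$ and $Q=-\Re(\partial_t\bar\psi\,\nabla\psi)$ almost everywhere. Hence
\[
Q-e\dot X=\mathbb T^\circ\dot X-\Re\big(\overline{\dot\psi}\,\nabla\psi\big),
\]
and the criterion applies to \eqref{E:en} too.
\end{proof}

\section{A simple case: the datum $Az+B\bar z$}\label{S:self}

The stationary solution $Az+B\bar z$ corresponds under \eqref{E:sim} to
\[
\phi(y)=e^{-i|y|^2/4}(Ay+B\bar y),\qquad P(0)\phi=0 .
\]
The only zero of $\phi$ is the origin, and it is nondegenerate. Moreover
\[
\bar\partial\phi=-\tfrac i4e^{-i|y|^2/4}g,\qquad g(y)=Ay^2+B|y|^2+4iB .
\]
Since $0<|B|<|A|$, the function $g$ has a zero $c_*\ne0$, given by
\[
|c_*|^2=\frac{4|B|}{\sqrt{|A|^2-|B|^2}},\qquad c_*^2=-\frac BA\big(|c_*|^2+4i\big).
\]
Its Jacobian at $c_*$ is $|2Ac_*+B\bar c_*|^2-|Bc_*|^2>0$.

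Fix $R_0>|c_*|+2$, and a smooth function $\eta$ with $\eta=0$ on $D_{R_0}$ and $\eta=1$ outside $D_{2R_0}$. For $c$ near $(c_*,0)$ define
\begin{equation}\label{E:W0}
W_0=-P(0)^{-1}[\Delta,\eta]\phi\in\D .
\end{equation}
The section $\eta\phi+W_0$ is annihilated by $P(0)$, and it equals $W_0$ near the poles.

\begin{lemma}\label{L:cont}
The map $(\alpha,c)\mapsto(a_1,a_2,b_1,b_2)(W_0)$ is continuous for $\alpha>0$. It extends continuously to $\alpha=0$, with value
\[
\big(\phi(c_1),\ \partial\phi(c_2),\ \bar\partial\phi(c_1),\ \phi(c_2)\big).
\]
\end{lemma}

\begin{proof}
Take a sequence of parameters converging to $(\alpha,c)$, with $\alpha\ge0$. By Lemma \ref{L:res} the corresponding sections $W_0$ are bounded in $L^2$, and their gradients are bounded in $L^2$ on bounded sets. Sobolev embedding, applied to $|W_0|$, gives a bound in $L^4(D_{R_0})$.

By elliptic estimates a subsequence converges smoothly outside the poles. The limit belongs to $\D$ and solves the limit equation, so by uniqueness it is the section \eqref{E:W0} for $(\alpha,c)$. For $\alpha=0$ this section is $(1-\eta)\phi$.

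We now use \eqref{E:Green} with
\[
h(r)=\chi(r)\frac{r^{-\nu}-r^\nu}{2\nu},
\]
where $\chi$ is a fixed cutoff with small support, equal to $1$ near $0$. Then $|H|\le1/r$ uniformly in $\nu\in(0,1)$, and $\Delta H$ is supported in a fixed annulus. Near the poles $\Delta W_0=-(2i+|y|^2/4)W_0$ is bounded in $L^4$. Hence the integrands are uniformly integrable, and we can pass to the limit.

Suppose that the limit value of $\alpha$ is $0$. For $a_1$ and $b_2$ we have $\nu\to0$ and $h\to-\chi\log r$, so the limit formula returns the value of $\phi$ at the pole. For $a_2$ and $b_1$ we have $\nu\to1$. The limit formula then returns the coefficient of $\zeta$, respectively $\bar\zeta$, in the Taylor expansion of $\phi$.
\end{proof}

\begin{proposition}\label{P:prof}
There is $\alpha_0\in(0,1/2)$ such that for every $\alpha\in(0,\alpha_0)$ one can choose distinct poles for which
\[
b_1(W_0)=b_2(W_0)=0,\qquad a_1(W_0)\,a_2(W_0)\ne0 .
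\]
\end{proposition}

\begin{proof}
The map $c\mapsto(\bar\partial\phi(c_1),\phi(c_2))$ has a nondegenerate zero at $(c_*,0)$, and $\phi(c_*)\partial\phi(0)\ne0$. Take a small closed ball in $\C^2$ around this point, containing no other zero, on which $c_1\ne c_2$ and $\phi(c_1)\partial\phi(c_2)\ne0$. By Lemma \ref{L:cont}, for small $\alpha$ the map $c\mapsto(b_1,b_2)(W_0)$ has Brouwer degree $\pm1$ on the ball, and $a_1a_2$ does not vanish there.
\end{proof}

Until the end of Section \ref{S:fin} we fix $\alpha$, $c$ and $W_0$ as in this proposition. Constants may depend on them.

\section{The linearized free boundary problem}\label{S:lin}

\subsection{Fixing the poles}

Let $\Phi^0$ correspond to $\psi^0$ under \eqref{E:sim}. Since $\psi^0$ is analytic near $(0,0)$ and vanishes there, $\Phi^0$ is analytic in $\tau$ near $0$ with values in $C^1(\overline{D_{2R_0}})$. Also $\Phi^0(0,\cdot)=\phi$. Set
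\[
S(\tau)=[\Delta,\eta]\Phi^0(\tau,\cdot).
\]

Let $\chi_j$ be a radial cutoff equal to $1$ near $c_j$, supported in a small disc. We take the two discs disjoint and contained in $D_{R_0}$. For small $x\in\C^2$ the map
\[
Y_x(y)=y+\chi_1(y)x_1+\chi_2(y)x_2
\]
is a diffeomorphism, and it is a translation near each pole. We look for a solution with poles $c+x(\tau)$ in the form
\begin{equation}\label{E:ans}
\Phi\big(\tau,Y_{x(\tau)}(y)\big)=\eta(y)\Phi^0(\tau,y)+W(\tau,y).
\end{equation}
Define $L_x$ by $L_x(U\circ Y_x)=(LU)\circ Y_x$, and put
\[
G(x,\xi)=L_x-L+i\sum_j\chi_j\,\xi_j\cdot(DY_x)^{-T}\nabla,\qquad\xi\in\C^2 .
\]
The coefficients of $G$ are supported where $\eta=0$. So the equation $P(\vartheta)\Phi=0$ becomes
\begin{equation}\label{E:W}
P(\vartheta)W-G(x,\vartheta x)W+S(\tau)=0 .
\end{equation}

We solve it with $W(\tau)$ in
\[
\D_0=\{U\in\D:\ b_1(U)=b_2(U)=0\}.
\]
The space for the source terms is
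\[
\F=\Big\{F=\sum_jm_j\chi_j\zeta_j^{\alpha_j-1}+F':\ m_j\in\C,\ F'/r\in L^2\Big\}\subset L^2,
\]
with norm $|m_1|+|m_2|+\|F'/r\|$. The decomposition is unique, and we write $m(F)=(m_1,m_2)$. The map $\tau\mapsto S(\tau)$ is analytic with values in $\F$.

\begin{lemma}\label{L:G}
The map $(x,\xi)\mapsto G(x,\xi)$ is real analytic near $0$, with values in the bounded operators from $\D_0$ to $\F$. Moreover $G(0,0)=0$, and
\[
m_j\big(G(x,\xi)U\big)=i\alpha_ja_j(U)\xi_j .
\]
\end{lemma}

\begin{proof}
Near $c_j$ we have $G=(|y|^2-|y+x_j|^2)/4+i(\xi_j\partial+\bar\xi_j\bar\partial)$. For $U\in\D_0$, Lemma \ref{L:exp} gives $U=a_j\zeta_j^{\alpha_j}+R$ with $U/r,\nabla R/r\in L^2$. This proves the claim near the poles. Away from them, $G$ is a second order operator with compactly supported coefficients which are analytic in $(x,\xi)$, and $\|U\|_\D$ controls $U$ locally in $H^2$.
\end{proof}

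Let $E_0x+E_1\xi$ be the linear part of $(x,\xi)\mapsto G(x,\xi)W_0$. The maps $E_0,E_1:\C^2\to\F$ are real-linear. By Proposition \ref{P:prof},
\begin{equation}\label{E:Minf}
M_\infty:=mE_1:\ \xi\mapsto\big(i\alpha_ja_j(W_0)\xi_j\big)_{j=1,2}\quad\text{is invertible.}
\end{equation}
For real $s>0$, the linearization of \eqref{E:W} at order $\tau^s$ is
\begin{equation}\label{E:lin}
P(s)V-E_0x-E_1\xi=F,\qquad\xi=sx .
\end{equation}
The unknown $(V,x,\xi)$ lies in the real Banach space $\mathcal X=\D_0\times\C^2\times\C^2$.

\subsection{Uniform invertibility}

For large $s$, the coefficients $b_j$ of the resolvent are determined to leading order by the singular part of the source.

\begin{lemma}\label{L:key}
There are constants $C_1,C_2>0$ such that the functionals
\[
m^s_j(F)=-C_j^{-1}(-is)^{\alpha_j}\,b_j\big(P(s)^{-1}F\big),
\]
which are holomorphic in $\{\Re s>0\}$, converge to $m_j$ in the norm of $\F^*$ as $|s|\to\infty$ with $|\arg s|\le\pi/4$.
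\end{lemma}

\begin{proof}
Put $\beta=\alpha_j$, $\nu=1-\beta$ and $\omega=(-is)^{1/2}$, so that $|\arg\omega|\le3\pi/8$. The section $U=P(s)^{-1}F$ satisfies
\[
(\Delta+is)U=F-(2i+|y|^2/4)U,\qquad\|U\|\le C|s|^{-1}\|F\|_\F .
\]
We use \eqref{E:Green} with
\[
H=\chi_j\,\frac{\omega^\nu K_\nu(\omega r)}{2^\nu\Gamma(\nu+1)}\,e^{i\nu\theta},
\]
where $K_\nu$ is the modified Bessel function. Recall that $K_\nu(u)\sim2^{\nu-1}\Gamma(\nu)u^{-\nu}$ at $0$, and that $K_\nu$ decays exponentially in the sector considered. Hence $(\Delta+is)H$, which is supported where $\nabla\chi_j\ne0$, is exponentially small in $|\omega|$. By scaling,
\[
\|H\|\le C|\omega|^{-\beta},\qquad\|rH\|\le C|\omega|^{-1-\beta}.
\]
It follows that
\[
-2\pi b_j(U)=\int HF+O(\|U\|)=m_j(F)\int H\chi_j\zeta_j^{\beta-1}+O\big(|\omega|^{-1-\beta}\|F\|_\F\big).
\]
Up to an exponentially small error the last integral is $2\pi C_j\omega^{-2\beta}$, where
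\[
C_j=\frac1{2^\nu\Gamma(\nu+1)}\int_0^\infty K_\nu(u)u^{1-\nu}\,du\in(0,\infty).
\]
Thus $\|m^s_j-m_j\|_{\F^*}\le C|\omega|^{\beta-1}\to0$.
\end{proof}

\begin{proposition}\label{P:lin}
For real $s>0$ outside a discrete set, \eqref{E:lin} has a unique solution $\mathcal K(s)F\in\mathcal X$ for each $F\in\F$. There is an integer $\kappa\ge1$ such that at every integer $n\ge1$
\[
\mathcal K(n+\sigma)=\sum_{k\ge-\kappa}\mathcal K_{n,k}\,\sigma^k\qquad\text{for small real }\sigma\ne0,
\]
with bounded real-linear coefficients $\mathcal K_{n,k}:\F\to\mathcal X$. For all large $n$ there are no negative powers, and
\begin{equation}\label{E:unif}
\sum_{k\ge0}\|\mathcal K_{n,k}\|\,(n/4)^k\le C
\end{equation}
with $C$ independent of $n$.
\end{proposition}

\begin{proof}
Necessarily
\begin{equation}\label{E:sol}
x=\xi/s,\qquad V=P(s)^{-1}\big(F+(E_1+s^{-1}E_0)\xi\big).
\end{equation}
The condition $V\in\D_0$ then reads
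\[
M(s)\xi=-m^s(F),\qquad M(s)=m^s(E_1+s^{-1}E_0).
\]
The real $4\times4$ matrix $M(s)$ is real analytic on $(0,\infty)$. By Lemma \ref{L:key} it tends to the invertible matrix \eqref{E:Minf} as $s\to\infty$. So its determinant has only isolated zeros of finite order, and none for large $s$. This gives the Laurent expansions, with negative powers for finitely many $n$ only.

To prove \eqref{E:unif}, give a power series $Z=\sum_kZ_k\sigma^k$ with real-linear operator coefficients the norm $|Z|_n=\sum_k\|Z_k\|(n/4)^k$. This norm is submultiplicative. If $Z$ is the Taylor series at $n$ of a holomorphic function, Cauchy's estimates give
\[
|Z|_n\le2\sup_{|s-n|\le n/2}\|Z(s)\| .
\]
This disc lies in the sector $|\arg s|\le\pi/4$. There $P(s)^{-1}:L^2\to\D$ is uniformly bounded, by \eqref{E:res}. Hence
\[
|P(s)^{-1}|_n\le C,\qquad|s^{-1}|_n\to0,\qquad|m^s-m|_n\to0 .
\]
Therefore $|M-M_\infty|_n\to0$, and a Neumann series bounds $|M^{-1}|_n$ for large $n$. Now \eqref{E:sol} gives \eqref{E:unif}.
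\end{proof}

\section{Construction of the vortex trajectories}\label{S:constr}

\begin{proposition}\label{P:series}
There are $\tau_0>0$ and smooth maps $W:(0,\tau_0]\to\D_0$, $x:(0,\tau_0]\to\C^2$ solving \eqref{E:W}, such that for every $l\ge0$
\[
\|\vartheta^l(W-W_0)\|_\D+|\vartheta^lx|\le C_l\,\tau|\log\tau|^\kappa .
\]
\end{proposition}

\begin{proof}
Write $W=W_0+V$ and $u=(V,x,\xi)$. Since $P(0)W_0=-S(0)$, equation \eqref{E:W} is equivalent to
\begin{equation}\label{E:fix}
P(\vartheta)V-E_0x-E_1\xi=\mathcal N(u)-S(\tau)+S(0),\qquad\xi=\vartheta x,
\end{equation}
where
\[
\mathcal N(u)=G(x,\xi)(W_0+V)-E_0x-E_1\xi .
\]
By Lemma \ref{L:G}, $\mathcal N(u)=\sum_{q\ge2}\mathcal N_q(u,\dots,u)$ for small $u$. Here $\mathcal N_q:\mathcal X^q\to\F$ is real-multilinear, of norm at most $C^q$.

\smallskip
{\it Step 1: spaces of series.}
Let $\ell$ stand for $\log\tau$, and let $\delta>0$. For a Banach space $Z$ and $d\in\{0,\kappa\}$, let $\mathcal E_d(Z)$ be the Banach space of formal series
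\[
u=\sum_{n\ge1}\ \sum_{0\le j\le2\kappa(n-1)+d}u_{nj}\tau^n\ell^j\qquad\text{with}\qquad\|u\|_{\mathcal E}=\sum_{n,j}\|u_{nj}\|_Z\,\delta^n(8\kappa)^j<\infty .
\]
In a product of $q\ge2$ elements of $\mathcal E_\kappa$, the coefficient of $\tau^n$ has degree at most $2\kappa n-q\kappa\le2\kappa(n-1)$ in $\ell$. So $\mathcal N$ maps a small ball of $\mathcal E_\kappa(\mathcal X)$ into $\mathcal E_0(\F)$, and on this ball
\[
\|\mathcal N(u)-\mathcal N(u')\|_{\mathcal E}\le C\big(\|u\|_{\mathcal E}+\|u'\|_{\mathcal E}\big)\|u-u'\|_{\mathcal E}.
\]
The radius of the ball and the constant do not depend on $\delta$. By analyticity, $S-S(0)$ belongs to $\mathcal E_0(\F)$ for small $\delta$, with norm at most $C\delta$.

\smallskip
{\it Step 2: a bounded right inverse.}
If $F$ is a polynomial in $\ell$, then $\vartheta(\tau^nF)=\tau^n(n+\partial_\ell)F$. Define
\[
\mathcal K(\tau^nF)=\tau^n\sum_{k\ge-\kappa}\mathcal K_{n,k}\,\partial_\ell^kF,\qquad\partial_\ell^{-1}=\int_0^\ell .
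\]
The sum is finite, and it raises the degree by at most $\kappa$.

Equations \eqref{E:lin} are affine in $s$, and $\partial_\ell\partial_\ell^k=\partial_\ell^{k+1}$ for every $k\in\Z$. So the identities satisfied by the Laurent coefficients show that $\mathcal K(\tau^nF)$ solves \eqref{E:lin} with $\vartheta$ in place of $s$ and with source $\tau^nF$.

On polynomials of degree at most $2\kappa n$, with the weights $(8\kappa)^j$, the operator $\partial_\ell$ has norm at most $n/4$. Thus \eqref{E:unif} bounds $\mathcal K$ uniformly for large $n$. The remaining values of $n$ involve only finitely many bounded coefficients. Hence $\mathcal K:\mathcal E_0(\F)\to\mathcal E_\kappa(\mathcal X)$ is bounded, independently of $\delta$.

\smallskip
{\it Step 3: conclusion.}
For small $\delta$ the map $u\mapsto\mathcal K(\mathcal N(u)-S+S(0))$ is a contraction of a small ball of $\mathcal E_\kappa(\mathcal X)$. Its fixed point solves \eqref{E:fix} as a formal series.

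Choose $\tau_0<e^{-1}$ such that $\tau|\log\tau|^{2\kappa}\le\delta/2$ on $(0,\tau_0]$. For the admissible indices we then have
\[
|\vartheta^l(\tau^n\log^j\tau)|\le C_l\,n^l(\delta/2)^{n-1}\,\tau|\log\tau|^\kappa .
\]
So the series and all its $\vartheta$-derivatives converge absolutely in $\mathcal X$, with the stated bounds. The sum solves \eqref{E:fix}.
\end{proof}

\section{The finite energy case}\label{S:fin}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $W$ and $x$ from Proposition \ref{P:series}. Reduce $\tau_0$ so that $Y_{x(\tau)}$ is a diffeomorphism and $a_j(W(\tau))\ne0$ on $(0,\tau_0]$. Put
\[
T=\tau_0^2,\qquad X_j(t)=\sqrt t\,\big(c_j+x_j(\sqrt t)\big).
\]
For $0<t\le T$ define $\psi$ by \eqref{E:ans} and \eqref{E:sim}. For $t\le0$ set $\psi=\psi^0$. Define $\rho,J$ by \eqref{E:Mad}, so that Point (2) holds.

\smallskip
{\it Step 1: the two vortices.}
Outside the poles all the $\vartheta$-derivatives of $W$ are locally in $H^2$. Elliptic regularity, applied to \eqref{E:W} and to its $\vartheta$-derivatives, shows that $\psi$ is a smooth solution of \eqref{E:S} outside the curves. This proves Point (3).

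Near $c_j$ we have $W=a_j(W)\zeta_j^{\alpha_j}+o(r)$. So $\psi/(z-X_j)^{\alpha_j}$ is single-valued, continuous and nonzero near $X_j(t)$. This proves Point (4).

The uniform measure on the concentric circles of a small annulus around $X_1(t)$ is a test plan, since $\rho$ is bounded below on the annulus. All these circles violate \eqref{E:int}. The points $X_j(t)$ are the only vacuum points with non-integer local circulation, so the solution determines $\alpha<1/2$.

Near the poles, \eqref{E:Hardy} and Lemma \ref{L:exp} bound $W/r$, $\nabla W$, $\Delta W$ and $\vartheta W/r$ in $L^2$. They also bound $\bar\partial W/r$, because $b_j(W)=0$. Since $Y_x$ is a translation there, \eqref{E:five} holds. By Proposition \ref{P:rem}, equations \eqref{E:QHD}, \eqref{E:irr} and \eqref{E:en} hold on $(0,T)\times\R^2$.

\smallskip
{\it Step 2: the exterior region.}
Put $\tilde\eta(y)=\eta(y/2)$ and
\[
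w(t,z)=\tau e^{i|y|^2/4}\tilde\eta(y)W(\tau,y).
\]
This function is single-valued, $\|w(t)\|\le Ct$, and $\psi=\psi^0+w$ for $|z|\ge4R_0\sqrt t$. By \eqref{E:conj},
\begin{equation}\label{E:w}
i\partial_tw+\tfrac12\Delta w=\frac{e^{i|y|^2/4}}{2\tau}[\Delta,\tilde\eta]W .
\end{equation}
The commutator is supported in a fixed annulus in the variable $y$, and is bounded in $H^1$. So the right-hand side has norm at most $Ct^{-1/2}$ in $H^1(dz)$. Duhamel's formula gives
\[
w\in C([0,T];H^1),\qquad\|w(t)\|_{H^1}\le C\sqrt t .
\]
In the remaining region, scaling gives
\[
\int_{|z|\le4R_0\sqrt t}\big(|\psi|^2+|\nabla\psi|^2\big)\le Ct,\qquad\int_{|z|\le4R_0\sqrt t}|\Delta\psi|^2\le C .
\]

\smallskip
{\it Step 3: conclusion.}
We have $\nabla\sqrt\rho+i\Lambda=\bar\psi\nabla\psi/|\psi|$ on $\{\psi\ne0\}$, and $\nabla\psi=0$ a.e. on $\{\psi=0\}$. By dominated convergence, $(\sqrt\rho,\Lambda)$ therefore depends continuously on $\psi$ in the $H^1$-norm. Step 2 and the continuity of $W$ and $x$ now give $(\sqrt\rho,\Lambda)\in C((-\infty,T];H^1\times L^2)$.

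Next we use the identity
\[
2t\,\partial_tw=w+\tau e^{i|y|^2/4}\tilde\eta\,\vartheta W-z\cdot\nabla w .
\]
Together with Step 2 it gives $\|(1+|z|)^{-1}\partial_t\psi\|\le Ct^{-1/2}$. Hence $Q/(1+|z|)$ is integrable on $(0,T)\times\R^2$.

Thus $\rho,J,e$ are continuous in time with values in $L^1$, and $\Lambda\otimes\Lambda$, $\nabla\sqrt\rho\otimes\nabla\sqrt\rho$, $Q$ are locally integrable up to $t=0$. So the equations hold across $t=0$. Testing \eqref{E:en} with cutoffs at scale $R\to\infty$ shows that the total energy is constant. This proves Point (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:data}]
Data with Fourier transform in $C^\infty_c$ give solutions which are analytic in space-time, and they are dense in the Schwartz class. No nonzero combination of $\delta_0,\partial\delta_0,\bar\partial\delta_0$ belongs to $H^{-1}(\R^2)$. By the Hahn--Banach theorem, the data of this kind which satisfy \eqref{E:jet} with prescribed $A,B$ are therefore dense in $H^1$. This proves the first claim.

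The solution with the given datum is
\[
\psi^0(t,z)=\frac{e^{-|z|^2/(2(1+it))}}{(1+it)^2}\Big(\frac{z_1^2}{1+it}+1-t+i(1+2t+z_2)\Big).
\]
The last factor has real part $z_1^2/(1+t^2)+1-t$. So there are no zeros for $t<1$, and there are two zeros, with $z_1\ne0$, for $t>1$.

At these zeros the partial derivatives of the last factor are $2z_1/(1+it)$ and $i$. They are linearly independent over $\R$, so the vortices are nondegenerate. The sum of their squares is a nonzero multiple of $AB$, and it does not vanish. So the vortices are non-circular. Theorem \ref{T:main} applies at time $t_*$, after a translation and possibly a reflection.
\end{proof}

\section{The $C^k$-case}\label{S:Ck}

\begin{proof}[Proof of Theorem \ref{T:Ck}]
Fix any two distinct poles in $D_{R_0}$ and a large integer $n$. Let $\Pi$ be a homogeneous polynomial of degree $n$ in $z,\bar z$. The polynomial solution $\psi^0=e^{it\Delta/2}\Pi$ has the form $\tau^ne^{i|y|^2/4}\phi_\Pi(y)$ for $t>0$, with $P(n-1)\phi_\Pi=0$. Set
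\[
W=-P(n-1)^{-1}[\Delta,\eta]\phi_\Pi,\qquad U=\eta\phi_\Pi+W .
\]
Define $\psi=\tau^ne^{i|y|^2/4}U(y)$ for $t>0$ and $\psi=\psi^0$ for $t\le0$. Outside the poles
\begin{equation}\label{E:U}
\Delta U=-\big(i(n+1)+|y|^2/4\big)U,
\end{equation}
so for $t>0$ the function $\psi$ solves \eqref{E:S} outside the curves $c_j\sqrt t$.

\smallskip
{\it Step 1: vanishing to high order.}
Suppose that $r^{-q}U\in L^2$ near the poles, which is true for $q=1$. By \eqref{E:U}, Lemma \ref{L:exp} applies. If the two coefficients vanish at both poles, then $r^{-q-1}U\in L^2$. These are four linear conditions on $\Pi$, which ranges in a space of dimension $n+1$.

Hence for $n\ge4(k+3)$ there is $\Pi\ne0$ such that $U=O(r^{k+3})$ at both poles. Interior estimates give $\nabla^lU=O(r^{k+3-l})$. So $\rho$, $J$ and $\Re(\nabla\bar\psi\otimes\nabla\psi)$ are of class $C^k$ for $t>0$.

\smallskip
{\it Step 2: the order is finite.}
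Suppose that $r^{-q}U\in L^2$ near $c_1$ for all $q$. Apply \eqref{E:Carl} to $\chi_1U$, use \eqref{E:U}, and let $q\to\infty$. We find that $U=0$ near $c_1$. Solutions of \eqref{E:U} are analytic, so $U\equiv0$. Then $\eta\phi_\Pi=-W\in L^2$. This is impossible, because $|\phi_\Pi|$ is the modulus of a nonzero polynomial.

Thus for some $q$
\[
U=a\zeta_1^{q-1+\alpha}+b\bar\zeta_1^{\,q-\alpha}+o(r^q),\qquad(a,b)\ne(0,0).
\]
The two exponents are different, since $\alpha\ne1/2$. So the zero is isolated, and its circulation is $2\pi(q-1+\alpha)$ or $2\pi(\alpha-q)$.

\smallskip
{\it Step 3: regularity at $t=0$.}
Let $w=\tau^ne^{i|y|^2/4}\tilde\eta W$ for $t>0$, and $w=0$ for $t\le0$. As in \eqref{E:w}, it solves the Schr\"odinger equation with a source $t_+^{n/2-1}g(z/\sqrt t)$, where $g\in C_c^\infty$. If $n$ is large enough in terms of $k$, Duhamel's formula and Sobolev embedding give $w\in C^{k+1}(\R\times\R^2)$.

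Consider any of the three quadratic quantities of Step 1. Its values for $\psi$ and for $\psi^0+w$ differ by a function $t_+^\gamma f(z/\sqrt t)$, with $f\in C^k_c$ and $\gamma\ge n-1>k$. Such a function is of class $C^k$ on $\R\times\R^2$. So the three quantities are $C^k$ everywhere, and \eqref{E:QHD}, \eqref{E:irr} hold by continuity.
\end{proof}

\end{document}
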